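\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newcommand{\F}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\G}{\Gamma}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Hom}{\mathrm{Hom}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Homomorphisms from Fuchsian groups to linear groups]{An elementary count of homomorphisms from Fuchsian groups to finite linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, free of Deligne--Lusztig theory, of the bounds of Liebeck, Shalev and Tiep on the number of homomorphisms from a Fuchsian group to $SL_n(q)$ and $GL_n(q)$. The proof also removes from their upper bound the hypothesis that the group has measure greater than $2$.
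\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we give a simpler proof of the theorem of Liebeck, Shalev and Tiep \cite[Theorem 1.1]{LST} which estimates the number of $n$-dimensional representations of a Fuchsian group over a large finite field.

Let $\G$ be a co-compact Fuchsian group of genus $g$, with periods $m_1,\ldots,m_d\ge 2$. It is generated by elements $y_1,\ldots,y_d$ and $vg$ further elements, subject to the relations $y_i^{m_i}=1$ and
\[
y_1\cdots y_d\,[a_1,b_1]\cdots[a_g,b_g]=1 \qquad\text{or}\qquad y_1\cdots y_d\,a_1^2\cdots a_g^2=1,
\]
according as $\G$ is oriented ($v=2$) or non-oriented ($v=1$). Put
\[
\sigma=\sum_{i=1}^d\frac1{m_i},\qquad \mu=vg-2+d-\sigma .
\]
The number $\mu$ is positive, and is called the \emph{measure} of $\G$.

Homomorphisms from $\G$ to finite groups of Lie type were counted by Liebeck and Shalev \cite{LSf} when $vg\ge3$, where the trivial bound $|\chi(x)|\le\chi(1)$ on character values suffices. In characteristic zero, Larsen and Lubotzky \cite{LL} estimated the dimensions of representation varieties in every genus by deformation theory.

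The count in small genus was carried out in \cite{LST}, and it has two substantial inputs. One is the character bound of Bezrukavnikov, Liebeck, Shalev and Tiep \cite{BLST}, together with estimates for its exponent; this rests on the theory of unipotent supports and generalized Gelfand--Graev representations. The other is the analysis in \cite{LSd} of the sums $\sum\chi(1)^{-s}$, which uses Deligne--Lusztig theory. Larsen, Taylor and Tiep \cite{LTT} later developed the method of \cite{BLST} further, in order to treat fixed $q$ and growing $n$.

We use none of these results in proving the following.

\begin{thm}\label{main}
Given $\G$, there are functions $f,c:\mathbb N\to\mathbb N$ with the following properties. Let $n\ge2$, and let $q>f(n)$ be a prime power with $q\equiv1\pmod{m_i}$ for all $i$.
\begin{itemize}
\item[{\rm (i)}] If $n\ge 1+\frac{2+\sigma}{\mu}$, then
\[
|\Hom(\G,SL_n(q))|>|SL_n(q)|^{\mu+1}q^{-\sum m_i},
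\]
unless $n=2$, $d=0$ and $vg$ is odd.
\item[{\rm (ii)}] If $n\ge\frac2\mu$, then
\[
|\Hom(\G,GL_n(q))|<c(n)\,q\,|GL_n(q)|^{\mu+1}.
\]
\end{itemize}
\end{thm}

In \cite{LST} both parts assume $n\ge1+\max(\frac{2+\sigma}\mu,m_1,\ldots,m_d)$, and part (ii) also assumes $\mu>2$ and $n\ge1+\frac{d+16}{4(\mu-2)}$. Our hypotheses are therefore weaker; for example, (ii) now applies to all hyperbolic triangle groups. The exception in (i) is not listed in \cite{LST}, but the strict inequality is false in that case (Remark \ref{sl2}). It still holds there up to a factor $1+O(q^{-1})$.

The theorem and its proof have the following consequence for the representation variety $R_{n,\KK}(\G)=\Hom(\G,GL_n(\KK))$.

\begin{cor}\label{dim}
Let $\KK$ be an algebraically closed field in which $m_1\cdots m_d\ne0$.
\begin{itemize}
\item[{\rm (i)}] If $n\ge1+\frac{2+\sigma}\mu$, then
\[
(n^2-1)(\mu+1)-\sum m_i\le\dim R_{n,\KK}(\G)\le n^2(\mu+1)+1,
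\]
and, for a suitable $c(n)$, Theorem {\rm\ref{main}(ii)} holds for all $q$ prime to $m_1\cdots m_d$.
\item[{\rm (ii)}] Suppose that $\G$ is oriented and $n\ge1+\frac4\mu$. Let $s_i$ be the remainder of $n$ on division by $m_i$. Put $\epsilon=-1$ if every even $m_i$ divides $n$ and $\sum_{m_i\ \mathrm{even}}n/m_i$ is odd, and put $\epsilon=1$ otherwise. Then
\[
\dim R_{n,\KK}(\G)=n^2(\mu+1)+\epsilon-\sum_{i=1}^d\frac{s_i(m_i-s_i)}{m_i}.
\]
\end{itemize}
\end{cor}

Part (i) is \cite[Corollary 1.2]{LST} without the condition $\mu>2$. The formula in (ii) is due to Larsen, Taylor and Tiep \cite{LTT}, who proved it for sufficiently large $n$ and for $\G$ outside a list of $32$ groups. We do not consider the analogues in \cite{LST} for other groups of Lie type, or the applications given there to random generation.

Our starting point is a formula for the dimension of a $GL_n(q)$-module in terms of the eigenspaces of the unitriangular group (Lemma \ref{degree}). It is proved by diagonalizing one column at a time. Applying it both to $GL_n(q)$ and to the centralizer of $x$, we obtain a single bound on $|\chi(x)|$ for all $x$ with $x^m=1$. The bound weakens as the eigenvalue multiplicities of $x$ become unequal, but the class of $x$ shrinks faster, so the one bound gives both parts of the theorem. The same formula also controls $\sum\chi(1)^{-s}$.

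Beyond ordinary character theory, the proof needs only the three textbook facts (H1)--(H3) stated in Section \ref{prelim}. In particular, it does not need the classification of the characters of $GL_n(q)$. One further result, due to Zelevinsky, is quoted in Section \ref{surface}, and serves only to remove a factor $1+o(1)$ from (i) when $d=0$ and $vg$ is odd.

Several ingredients come from earlier work. The column-by-column method goes back to S.~I.~Gelfand \cite{Ge} and underlies the Bernstein--Zelevinsky derivatives (see \cite{Z}); degree formulas of this kind appear in \cite{BDK,Br}. The passage from $\chi(x)$ to a Harish-Chandra restriction of bounded length is also the first step of \cite{BLST} (Propositions 2.1 and 2.2 there). The quadratic expressions that we reach occur in \cite{BLST} as dimensions of unipotent classes, and we compare them by a sum of squares, as in the proof of \cite[Proposition 3.1]{LST}.

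\section{Character bounds}

Let $G=GL_n(q)$ and $S=SL_n(q)$. In this section $A\ll B$ means that $A\le CB$ for a constant $C$ depending only on $n$, and $A\asymp B$ means $A\ll B\ll A$. The inner product of characters is written $[\ ,\ ]$.

Let $m$ divide $q-1$, and let $x\in G$ satisfy $x^m=1$. Then $x$ is diagonalizable over $\F_q$. Let $n_1,\ldots,n_m\ge0$ be the multiplicities of the $m$th roots of unity as eigenvalues of $x$, and define
\[
\delta_m(x)=\frac1m\sum_{j<l}\binom{|n_j-n_l|}{2}.
\]
We shall prove the following three results, in which $n\ge2$.

\begin{prop}\label{value}
For $x$ as above and all $\chi\in\Irr(G)$, we have
\[
|\chi(x)|\ll q^{\delta_m(x)}\chi(1)^{1/m}.
\]
\end{prop}

\begin{prop}\label{zeta}
We have $\sum_{\chi\in\Irr(G)}\chi(1)^{-2/n}\ll q$. Moreover $\chi(1)\gg q^{n-1}$ for every $\chi\in\Irr(G)$ whose kernel does not contain $S$.
\end{prop}

\begin{cor}\label{sl}
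We have $\sum_{\theta\in\Irr(S)}\theta(1)^{-2/n}\ll1$, and $\theta(1)\gg q^{n-1}$ for $1\ne\theta\in\Irr(S)$. If $x$ as above lies in $S$, then $x^S=x^G$ and $|\theta(x)|\ll q^{\delta_m(x)}\theta(1)^{1/m}$ for all $\theta\in\Irr(S)$.
\end{cor}

\subsection{A formula for character degrees}\label{prelim}

Let $N_n$ be the group of upper unitriangular matrices in $G$, and fix a nontrivial additive character $\psi$ of $\F_q$. For a composition $\alpha=(\alpha_1,\ldots,\alpha_t)$ of $n$, let $J(\alpha)$ consist of those $j\in\{1,\ldots,n-1\}$ which are not of the form $\alpha_1+\cdots+\alpha_i$. Each subset of $\{1,\ldots,n-1\}$ arises exactly once in this way. Define a linear character of $N_n$ by
\[
\psi_\alpha(u)=\psi\Bigl(\sum_{j\in J(\alpha)}u_{j,j+1}\Bigr).
\]
For a module $V$ with character $\chi$, let $w_\alpha(V)=w_\alpha(\chi)$ be the dimension of the $\psi_\alpha$-eigenspace of $N_n$ in $V$. We abbreviate $w_{(n)}$ to $w$.

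\begin{lem}\label{degree}
For every finite-dimensional $\mathbb CG$-module $V$,
\[
\dim V=\sum_\alpha w_\alpha(V)\prod_{j\in J(\alpha)}(q^j-1).
\]
\end{lem}

\begin{proof}
We prove this for all modules of the group $M_n$ of invertible matrices with last row $(0,\ldots,0,1)$, by induction on $n$. The case $n=1$ is trivial.

For $n>1$ we have $M_n=A\rtimes GL_{n-1}(q)$, where $A\cong\F_q^{n-1}$ occupies the last column. For $i=0,1$, let $V_i$ be the eigenspace of $A$ for the character $a\mapsto\psi(a_{n-1,n})^i$. Since $GL_{n-1}(q)$ is transitive on the nontrivial characters of $A$,
\[
\dim V=\dim V_0+(q^{n-1}-1)\dim V_1 .
\]
Both $V_0$ and $V_1$ are $M_{n-1}$-modules, and $N_n=AN_{n-1}$. By induction, $V_0$ supplies the terms with $n-1\notin J(\alpha)$, and $V_1$ those with $n-1\in J(\alpha)$.
\end{proof}

For a composition $\beta=(n_1,\ldots,n_m)$ of $n$, let $U_\beta L_\beta$ be the corresponding group of block upper triangular matrices, with unipotent radical $U_\beta$ and $L_\beta=\prod GL_{n_j}(q)$. Given characters $\eta_j$ of $GL_{n_j}(q)$, write $\eta_1\circ\cdots\circ\eta_m$ for the character of $G$ induced from the inflation of $\eta_1\otimes\cdots\otimes\eta_m$ to $U_\beta L_\beta$. An irreducible $G$-module, or its character, is \emph{cuspidal} (of \emph{rank} $n$) if $U_\beta$ fixes no nonzero vector for any $\beta\ne(n)$.

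The following facts can be found in \cite[\S8.1 and \S\S9.1--9.2]{C}, or in \cite[\S9]{Z}. The first two come from Mackey's formula, and the third is due to Gelfand--Graev and Rodier.
\begin{itemize}
\item[(H1)] The product $\circ$ is associative and commutative.
\item[(H2)] Every $\chi\in\Irr(G)$ is a constituent of a product $\rho_1\circ\cdots\circ\rho_t$ of cuspidal characters. The inner product of two such products is the number of permutations taking the first sequence of factors to the second.
\item[(H3)] $w(\eta)\le1$ for irreducible $\eta$, and $w(\eta\circ\eta')=w(\eta)w(\eta')$ for all $\eta,\eta'$.
\end{itemize}

Let $V$ afford $\chi\in\Irr(G)$, and let $\eta_j$ range over $\Irr(GL_{n_j}(q))$. By Frobenius reciprocity, the multiplicity of $\eta_1\otimes\cdots\otimes\eta_m$ in the fixed space $V^{U_\beta}$ is $[\chi,\eta_1\circ\cdots\circ\eta_m]$. If $\alpha$ is the concatenation of compositions $\alpha^j$ of the $n_j$, then $\psi_\alpha$ is trivial on $U_\beta$, and so
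\begin{equation}\label{concat}
w_\alpha(\chi)=\sum_{\eta_1,\ldots,\eta_m}[\chi,\eta_1\circ\cdots\circ\eta_m]\prod_jw_{\alpha^j}(\eta_j).
\end{equation}
We also have
\begin{equation}\label{length}
\sum_{\eta_1,\ldots,\eta_m}[\chi,\eta_1\circ\cdots\circ\eta_m]\le n!.
\end{equation}
Indeed, let $\Theta_n$ be the sum of the products of all sequences of cuspidal characters of total rank $n$. Then $\sum\eta_1\circ\cdots\circ\eta_m$ is contained in $\Theta_{n_1}\circ\cdots\circ\Theta_{n_m}$, and hence in $\Theta_n$. By (H2), $[\chi,\Theta_n]\le[\rho_1\circ\cdots\circ\rho_t,\Theta_n]=t!\le n!$.

For a composition $\alpha$ of $n$, let $\alpha^*$ be the integer vector with entries $\alpha^*_h=|\{i:\alpha_i\ge h\}|$ for $h\ge1$. These entries have sum $n$. Using the Euclidean norm, put
\[
e(\alpha)=\tfrac12\bigl(n^2-\|\alpha^*\|^2\bigr).
\]

\begin{lem}\label{size}
For $\chi\in\Irr(G)$ we have $\chi(1)\asymp\max\{q^{e(\alpha)}:w_\alpha(\chi)\ne0\}$.
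\end{lem}

\begin{proof}
Take $\beta=\alpha$ in \eqref{concat}. By (H1), $w_\alpha(\chi)$ does not depend on the order of the parts of $\alpha$. By (H3) and \eqref{length}, it is at most $n!$. Since $\|\alpha^*\|^2=\sum_{i,l}\min(\alpha_i,\alpha_l)$, we have
\begin{equation}\label{order}
\sum_{j\in J(\alpha)}j=\binom n2-\sum_{i<l}\alpha_i\le\binom n2-\sum_{i<l}\min(\alpha_i,\alpha_l)=e(\alpha),
\end{equation}
with equality when the parts are in increasing order. Now apply Lemma \ref{degree}.
\end{proof}

\subsection{Proofs of the bounds}

\begin{proof}[Proof of Proposition \ref{value}]
Let $V$ afford $\chi$, and let $\beta$ be $(n_1,\ldots,n_m)$ with the zeros omitted. We may assume that $x$ is diagonal with centralizer $L_\beta$. The map $u\mapsto uxu^{-1}$ from $U_\beta$ to $xU_\beta$ is then injective, hence bijective. Thus $\chi(x)$ is the average of $\chi$ over $xU_\beta$, which is the trace of $x$ on $V^{U_\beta}$.

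We may assume that $V^{U_\beta}\neq0$. Let $\bigotimes\eta_j$ be an irreducible $L_\beta$-constituent of it of largest degree. By \eqref{length} and Lemma \ref{size}, there are compositions $\alpha^j$ of $n_j$ (empty if $n_j=0$) such that $w_{\alpha^j}(\eta_j)\ne0$ and
\[
|\chi(x)|\le n!\prod\eta_j(1)\ll q^{\sum e(\alpha^j)}.
\]
Their concatenation $\alpha$ has $w_\alpha(\chi)\ne0$ by \eqref{concat}, so $\chi(1)\gg q^{e(\alpha)}$.

It remains to compare the exponents. Put $a_j=(\alpha^j)^*$, so that $\alpha^*=\sum a_j$. The identity $m\sum\|a_j\|^2-\|\sum a_j\|^2=\sum_{j<l}\|a_j-a_l\|^2$, and the same identity for the numbers $n_j$, give
\[
m\sum_je(\alpha^j)-e(\alpha)=\frac12\sum_{j<l}\Bigl((n_j-n_l)^2-\|a_j-a_l\|^2\Bigr).
\]
The entries of $a_j-a_l$ are integers with sum $n_j-n_l$, so $\|a_j-a_l\|^2\ge|n_j-n_l|$. Hence the right hand side is at most $m\delta_m(x)$, as required.
\end{proof}

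\begin{proof}[Proof of Proposition \ref{zeta}]
Suppose that $w_\alpha(\chi)\ne0$ for some $\alpha$ having a part equal to $r$. Placing this part last in \eqref{order}, we obtain from Lemma \ref{size} that
\begin{equation}\label{part}
\chi(1)\gg q^{(n-1)+\cdots+(n-r+1)}\ge q^{(r-1)n/2}.
\end{equation}
If $S\not\le\ker\chi$ then $N_n\not\le\ker\chi$, that is, $w_{(1,\ldots,1)}(\chi)<\chi(1)$. By Lemma \ref{degree} we can then take $r\ge2$, and the second assertion follows.

For any $\chi\in\Irr(G)$, choose a product of cuspidal characters containing $\chi$. Let $\pi$ be the product of its \emph{distinct} factors, and let $r=r(\chi)$ be their total rank. By (H2), $\pi$ is irreducible. A cuspidal character $\rho$ has $w_\alpha(\rho)=0$ whenever $\alpha$ has more than one part, so $w(\rho)\ne0$ by Lemma \ref{degree}. Hence $w(\pi)\ne0$ by (H3). By (H1), either $\chi=\pi$ or $\chi$ is a constituent of $\eta\circ\pi$ for some irreducible $\eta$. So \eqref{concat} shows that $w_\alpha(\chi)\ne0$ for some $\alpha$ with last part $r$, and \eqref{part} gives $\chi(1)^{-2/n}\ll q^{1-r}$.

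The group $GL_k(q)$ has $O(q^k)$ conjugacy classes, since boundedly many classes share a characteristic polynomial. So there are $O(q^k)$ cuspidal characters of rank $k$, and for given $r$ there are $O(q^r)$ choices for the distinct factors. There are boundedly many choices for their multiplicities, and by (H2) each product has at most $n!$ constituents. Thus $O(q^r)$ characters have $r(\chi)=r$, and together they contribute $O(q)$ to the sum.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sl}]
Let $\chi\in\Irr(G)$ lie over $\theta\in\Irr(S)$. Since $Z(G)S$ has index at most $n$ in $G$, we have $\theta(1)\le\chi(1)\le n\theta(1)$. This gives the lower bound on $\theta(1)$, and shows that $\chi|_S$ has at most $n$ constituents, counted with multiplicity. Inducing $\theta$ to $G$ gives $(q-1)\theta(1)=\sum_\chi[\chi|_S,\theta]\,\chi(1)$, so
\[
(q-1)\,\theta(1)^{-2/n}\ll\sum_\chi[\chi|_S,\theta]\,\chi(1)^{-2/n}.
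\]
Summing over $\theta$ and using Proposition \ref{zeta}, we get $\sum\theta(1)^{-2/n}\ll1$.

Finally, $G=S\,C_G(x)$ because $x$ is diagonalizable. Hence $x^S=x^G$, and all $G$-conjugates of $\theta$ agree at $x$. By Clifford's theorem $|\theta(x)|\le|\chi(x)|$, and Proposition \ref{value} applies.
\end{proof}

\section{Fuchsian groups and representation varieties}

Here we prove Theorem \ref{main} and deduce Corollary \ref{dim}. Implied constants may now depend on $\G$ as well as on $n$.

\subsection{Proof of Theorem \ref{main}}

Let $H$ be a finite group, and let $\mathbf C=(C_1,\ldots,C_d)$ be a tuple of conjugacy classes $C_i=x_i^H$ with $x_i^{m_i}=1$. Write $\Hom_{\mathbf C}(\G,H)$ for the set of homomorphisms sending each $y_i$ into $C_i$. The classical formula of Frobenius and Schur (see \cite[3.2]{LSf}) states that
\begin{equation}\label{frob}
|\Hom_{\mathbf C}(\G,H)|=|H|^{vg-1}\prod_i|C_i|\sum_{\chi\in\Irr(H)}\varepsilon_\chi\,\frac{\chi(x_1)\cdots\chi(x_d)}{\chi(1)^{\mu+\sigma}}.
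\end{equation}
Here $\varepsilon_\chi=1$ if $\G$ is oriented, and otherwise $\varepsilon_\chi=\iota(\chi)^g$, where $\iota$ is the Frobenius--Schur indicator.

If $x\in G$ satisfies $x^m=1$ and has eigenvalue multiplicities $n_1,\ldots,n_m$, then
\begin{equation}\label{class}
|x^G|\asymp q^{n^2(1-\frac1m)-\Delta_m(x)},\quad\text{where}\quad
\Delta_m(x)=\sum_jn_j^2-\frac{n^2}m=\frac1m\sum_{j<l}(n_j-n_l)^2 .
\end{equation}
Note that $\delta_m(x)\le\Delta_m(x)$. Call $x$ \emph{balanced} if the $n_j$ differ by at most $1$.

\begin{lem}\label{element}
If $m\ge2$ divides $q-1$, there is $x\in S$ with $x^m=1$, $\delta_m(x)\le\frac1m$ and $\Delta_m(x)\le m$.
\end{lem}

\begin{proof}
Write $n=km+s$ with $0\le s<m$. A balanced element has $\delta_m=0$ and $\Delta_m=s(m-s)/m$. If $s>0$, its determinant can be any $m$th root of unity, because the sums of the $s$-element subsets of $\{1,\ldots,m\}$ fill an interval of $s(m-s)+1\ge m$ integers. If $s=0$, its determinant is $(-1)^{(m-1)k}$. If this is not $1$, then $m$ is even and we change one eigenvalue from $1$ to $-1$. The resulting element lies in $S$ and has $\delta_m=\frac1m$ and $\Delta_m=2$.
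\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part {\rm(i)}]
Apply \eqref{frob} to $H=S$, with $x_i$ given by Lemma \ref{element} for $m=m_i$. The hypothesis on $n$ says that $(n-1)\mu\ge2+\sigma$. By Corollary \ref{sl}, the nontrivial characters therefore contribute to the sum in \eqref{frob} at most a constant times
\[
q^\sigma\sum_{\theta\ne1}\theta(1)^{-\mu}\ll q^{\sigma-(n-1)(\mu-\frac2n)}\le q^{-2/n}.
\]
Also $|C_i|\gg|S|^{1-1/m_i}q^{\frac12-m_i}$ by \eqref{class}, since $|S|\asymp q^{n^2-1}$. Hence, for large $q$,
\begin{equation}\label{lower}
|\Hom_{\mathbf C}(\G,S)|=\bigl(1+O(q^{-2/n})\bigr)|S|^{vg-1}\prod|C_i|\gg q^{d/2}\,|S|^{\mu+1}q^{-\sum m_i}.
\end{equation}
If $d\ge1$, the factor $q^{d/2}$ absorbs the implied constant and (i) follows. If $d=0$, we have proved (i) up to a factor $1+O(q^{-2/n})$, which is removed in Section \ref{surface}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part {\rm(ii)}]
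Apply \eqref{frob} to $H=G$ and any $\mathbf C$. By Proposition \ref{value} and \eqref{class}, the contribution of $\chi$ to $|\Hom_{\mathbf C}(\G,G)|$ has absolute value at most a constant times
\begin{equation}\label{upper}
q^{n^2(\mu+1)-\sum_i(\Delta_{m_i}(x_i)-\delta_{m_i}(x_i))}\,\chi(1)^{-\mu}\le q^{n^2(\mu+1)}\chi(1)^{-2/n}.
\end{equation}
So Proposition \ref{zeta} gives $|\Hom_{\mathbf C}(\G,G)|\ll q\,|G|^{\mu+1}$. A class $C_i$ is determined by its eigenvalue multiplicities, so the number of tuples $\mathbf C$ is bounded independently of $q$. This proves (ii).
\end{proof}

\subsection{Surface groups}\label{surface}

Let $d=0$, so that $\mu=vg-2$ is a positive integer. By \eqref{frob}, the inequality in Theorem \ref{main}(i) is now equivalent to
\begin{equation}\label{sign}
\sum_{1\ne\theta\in\Irr(S)}\varepsilon_\theta\,\theta(1)^{-\mu}>0 .
\end{equation}
The doubly transitive action of $S$ on projective space provides a nontrivial $\theta$ with $\varepsilon_\theta=1$ and $\theta(1)<2q^{n-1}$. If $vg$ is even, no term is negative and \eqref{sign} follows. If $vg$ is odd and $n\ge3$, it is enough to show that
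\begin{equation}\label{sympl}
\sum_{\iota(\theta)=-1}\theta(1)^{-1}\ll q^{-n}.
\end{equation}
For this we use Zelevinsky's theorem \cite[\S12]{Z} that every $\chi\in\Irr(G)$ has $w_\alpha(\chi)=1$ for some $\alpha$.

Let $\iota(\theta)=-1$, let $\chi$ lie over $\theta$, and choose such an $\alpha$. Replacing $\theta$ by a $G$-conjugate, we may assume that the $\psi_\alpha$-eigenspace in a module affording $\theta$ is a line $\mathbb C\xi$. This module carries a nondegenerate invariant alternating form $(\ ,\ )$. Let $z$ be a diagonal matrix whose entries are $\pm1$ and alternate within each block of $\alpha$. Then $z^2=1$ and $z$ inverts $\psi_\alpha$. If $z\in S$, then $z\xi$ spans the eigenspace dual to $\mathbb C\xi$, so
\[
0\ne(\xi,z\xi)=(z\xi,\xi)=-(\xi,z\xi),
\]
which is absurd. Hence no such $z$ has determinant $1$.

It follows that all parts of $\alpha$ are even and $n\equiv2\pmod4$; in particular $n\ge6$. As $\alpha$ has at most $n/2$ parts, $\|\alpha^*\|^2\le n^2/2$, and Lemma \ref{size} gives $\theta(1)\gg q^{n^2/4}$. By Corollary \ref{sl}, the sum in \eqref{sympl} is $\ll q^{-\frac{n^2}4(1-\frac2n)}\le q^{-n}$. This completes the proof of Theorem \ref{main}. \qed

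\begin{rem}\label{sl2}
Let $n=2$ and $d=0$, and let $\G$ be non-oriented of odd genus $g\ge5$, so that $n\ge1+\frac2\mu$. For $q\equiv1\pmod4$, every $\theta\in\Irr(SL_2(q))$ has $\iota(\theta)=\theta(-I)/\theta(1)$. From the character table, the left hand side of \eqref{sign} equals
\[
q^{-\mu}+(2^{\mu+1}-1)(q+1)^{-\mu}-2^{\mu+1}(q-1)^{-\mu},
\]
which is negative. So the exception in Theorem \ref{main}(i) is necessary.
\end{rem}

\subsection{Deduction of Corollary \ref{dim}}

The dimension $D$ of $R_{n,\KK}(\G)$ depends only on the characteristic of $\KK$, and its value in characteristic zero is also its value in every large characteristic. So let $\KK=\overline\F_p$. By the Lang--Weil theorem \cite{LW}, $|\Hom(\G,GL_n(q))|\asymp q^D$ as $q$ runs through the powers of a suitable power $q_0$ of $p$, and we may take $q_0\equiv1\pmod{m_i}$ for all $i$.

The bounds on $D$ in (i) now follow from \eqref{lower} and Theorem \ref{main}(ii). The estimate $|\Hom(\G,GL_n(q))|\ll q^D$ holds for every power $q$ of $p$, with a constant depending only on the number of variables and on the number and degrees of the defining equations. This gives the last assertion of (i).

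For (ii), put $B=\sum s_i(m_i-s_i)/m_i$. The expression
\[
\Delta_m(x)-\delta_m(x)=\frac1{2m}\sum_{j<l}\bigl((n_j-n_l)^2+|n_j-n_l|\bigr)
\]
is symmetric and convex in the $n_j$, so it is least when $x$ is balanced. Hence the sum in the exponent in \eqref{upper} is at least $B$. Since $(n-1)\mu\ge4$, Proposition \ref{zeta} gives
\[
\sum_{\chi(1)>1}\chi(1)^{-\mu}\ll q^{1-(n-1)(\mu-\frac2n)}=o(q^{-1}).
\]
So the nonlinear characters contribute $o(q^{n^2(\mu+1)-B-1})$ to $|\Hom(\G,G)|$.

The linear characters contribute $0$ to $|\Hom_{\mathbf C}(\G,G)|$ unless $\prod\det x_i=1$, in which case they contribute
\[
(q-1)|G|^{2g-1}\prod|C_i|\asymp q^{n^2(\mu+1)+1-\sum\Delta_{m_i}(x_i)}.
\]
As $\sum n_j^2\equiv n\pmod2$, the number $\sum\Delta_{m_i}(x_i)-B$ is an even integer. It is non-negative, and vanishes exactly when all the $x_i$ are balanced. By the description of determinants in the proof of Lemma \ref{element}, balanced elements with $\prod\det x_i=1$ exist if and only if $\epsilon=1$. If $\epsilon=-1$, choose balanced elements with $\prod\det x_i=-1$, and change an eigenvalue from $1$ to $-1$ in one $x_i$ with $m_i$ even. This raises $\sum\Delta_{m_i}(x_i)$ by $2$. In both cases the least value of $\sum\Delta_{m_i}(x_i)$ subject to $\prod\det x_i=1$ is $B+1-\epsilon$. Therefore $D=n^2(\mu+1)+\epsilon-B$. \qed

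\end{document}
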